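\documentclass{article}
\usepackage[british]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{proposition}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
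\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Dzc}{D^{(b)}_{zc}}
\newcommand{\pD}{{}^p\!D}
\newcommand{\Xmu}{X_0\bar\times B\mu}
\newcommand{\piwa}{(1)^\tau}
\newcommand{\miwa}{(-1)^\tau}
\newcommand{\isoto}{\xrightarrow{\sim}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cosp}{\mathrm{cosp}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}

\title{Perversity and Duality of Rigid Analytic Vanishing Cycles\\ via Finite Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhou's theorem that nearby and vanishing cycles of Zariski-constructible sheaves on rigid analytic varieties are perverse t-exact and commute with Verdier duality, with $\can$ dual to $\var$. For finite coefficients the monodromy locally has finite order, so the monodromy triangle splits on a Kummer cover. Constructibility, t-exactness and duality all follow from this splitting, without appeal to the corresponding theorems for schemes. The proof also covers $p$-torsion coefficients in residue characteristic $p$.
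\end{abstract}

\tableofcontents

\section{Introduction}\label{sec_intro}

For schemes over a henselian trait, the self-duality and perverse t-exactness of nearby cycles are theorems of Ofer Gabber (\cite[\S4]{Ill94}; see also \cite[4.4]{BBDG}). Alexander Beilinson obtained them for the unipotent part by comparing $j_!$ with $j_*$, and proved duality for vanishing cycles (\cite{Bei87}, \cite{Rei10}). Qing Lu and Weizhe Zheng gave another proof of the latter (\cite{LZ19}). Duality for nearby cycles can also be deduced from the K\"unneth formula or from universal local acyclicity (\cite{LZ22}, \cite{HS23}). For complex analytic spaces, see the work of Morihiko Saito (\cite[5.2]{Sai88}) and David Massey (\cite{Mas16}).

Tong Zhou proved the rigid analytic versions (\cite[Theorem 1.1]{Zho25a}) within the theory of Zariski-constructible sheaves of Bhargav Bhatt and David Hansen (\cite{BH22}). They have since been applied in \cite{Zho25b} and \cite{Yan26}. Zhou's proof has three parts. For t-exactness, it treats the unipotent part by a rigid analytic Artin--Grothendieck vanishing theorem, the other eigenvalues by extending scalars, and $\ZZ/\ell^r$-coefficients by reduction modulo $\ell$. Duality for nearby cycles is reduced to Gabber's theorem by resolution of singularities and a rigid Abhyankar lemma. Duality for vanishing cycles comes from a series of homotopy coherent diagrams. Here we replace these three arguments by one splitting and one identity between maps of complexes.

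Fix a complete, algebraically closed, non-trivially valued non-archimedean field $K$ of characteristic $0$ and residue characteristic $p\geq0$. The coefficient ring $\Lambda$ is $\FF_{\ell^r}$ or $\ZZ/\ell^r$, for any prime $\ell$. Fix a map $f:X\to\AAA^1$ of rigid analytic varieties over $K$, with zero fibre $i:X_0\hookrightarrow X$ and complement $j:X^\times\hookrightarrow X$. An object of $\Dzc(X^\times)$ is \underline{extendable} if it is the restriction of an object of $\Dzc(X)$. In \S\ref{sec_def}, we define the functors $\psi$, $\phi$ and the duality maps on the level of complexes. In \S\ref{sec_fin}, we show that the monodromy has finite order; this section contains all the geometry. In \S\ref{sec_dual}, we deduce the following theorem, in which $\Psi=\psi[-1]$, $\Phi=\phi[-1]$ and $\mu=\hat\ZZ(1)$.

\begin{theorem}[Corollary \ref{cor_split}, Theorem \ref{thm_dual}, Theorem \ref{thm_perv}]\label{thm_main}
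Let $\CF\in\Dzc(X)$, and let $\CG\in\Dzc(X^\times)$ be extendable. Then:
\begin{enumerate}
\item[(1)] $\Psi\CG\in\Dzc(X_0)$. If $\CG$ is tor-finite (resp.\ in $\pD^{\leq0}$, resp.\ in $\pD^{\geq0}$), then so is $\Psi\CG$.
\item[(2)] $\Phi\CF\in\Dzc(X_0)$. If $\CF$ is tor-finite (resp.\ in $\pD^{\leq0}$, resp.\ in $\pD^{\geq0}$), then so is $\Phi\CF$.
\item[(3)] There is a canonical isomorphism $g:\Psi\DD\CG\isoto(\DD\Psi\CG)(1)$ in $D(\Xmu)$.
\item[(4)] There is a natural isomorphism $h:\Phi\DD\CF\isoto(\DD\Phi\CF)\miwa(1)$ in $D(\Xmu)$.
\end{enumerate}
Together with the usual isomorphism $\alpha:i^*\DD\isoto\DD i^!$, these make the following diagram commute:
\[\begin{tikzcd}[column sep=8em]
(i^*\DD\CF)[-1] \arrow[r,"\spe"] \arrow[d,"\alpha"] & \Psi\DD\CF \arrow[r,"\can"] \arrow[d,"g"] & \Phi\DD\CF \arrow[d,"h"]\\
(\DD i^!\CF)[-1] \arrow[r,"{\DD(\cosp\piwa(-1))}"] & (\DD\Psi\CF)(1) \arrow[r,"{\DD(\var\piwa(-1))}"] & (\DD\Phi\CF)\miwa(1).
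\end{tikzcd}\]
\end{theorem}

This contains \cite[Theorem 1.1]{Zho25a}, which assumes $\ell\neq p$ and states t-exactness for tor-finite complexes. Up to sign conventions, our $g$ is the map used there (Remark \ref{rmk_compare}). That the \emph{usual} isomorphism $\alpha$ makes the left square commute was left open in \cite[Remark 5.9(2)]{Zho25a}.

The idea is to prove the left square first, since on complexes it is a tautology. Suppose that the monodromy is trivial. Then $i^*j_*\CG\cong\psi\CG\oplus\Psi\CG$, so $\Psi\CG$ inherits constructibility and support estimates from $j_*\CG$. Moreover, for $\CF=j_!\CG$ the map $\cosp$ has a left inverse, so the left square gives $g$ a right inverse. The transpose of $g$ is the map $g$ for $\DD\CG$, so $g$ is invertible. A Kummer cover reduces the general case to this one.

\begin{remark}
Several ingredients are borrowed. Proposition \ref{prop_finite} adapts Grothendieck's geometric proof of the monodromy theorem (\cite[I, \S3]{SGA7}), combined with a standard d\'evissage from \cite{SGA4}; resolution plays a similar role in \cite[Proposition 3.1]{Zho25a}. It is Beilinson's idea to study $\psi$ through $j_!$, $j_*$, the monodromy triangle and twists by local systems from $\Gm$. The Iwasawa twist is also his, and was developed in \cite[\S2]{LZ19}. Like \cite{Sai88} and \cite{Zho25a}, we obtain $h$ as a cone. What we contribute is the direct construction in Proposition \ref{prop_square} and the deduction of the theorem from a splitting, in particular the one-sided inverse argument in Theorem \ref{thm_dual}.
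\end{remark}

\section*{Conventions}

Sheaves are \'etale sheaves of $\Lambda$-modules. In \S\ref{sec_def}, functors are applied to complexes term by term; on objects of derived categories they are derived. The category $\Dzc(X)$ consists of the locally bounded complexes with Zariski-constructible cohomology. We use the following facts from \cite[\S3, in particular Theorems 3.5 and 3.21]{BH22}.
\begin{itemize}
\item $\Dzc(X)$ is a triangulated subcategory closed under summands, and membership in it is local on $X$. Pullbacks and finite pushforwards preserve $\Dzc$.
\item There is a dualising complex $\omega_X\in\Dzc(X)$, compatible with restriction to opens, with $i^!\omega_X\simeq\omega_{X_0}$. The functor $\DD=R\iHom(-,\omega_X)$ preserves $\Dzc(X)$ and satisfies biduality there, and $\DD j_!\simeq j_*\DD$.
\end{itemize}
So if $\CG$ is extendable, then $\DD\CG$ is extendable, $j_!\CG\in\Dzc(X)$, and $\DD j_*\CG\simeq j_!\DD\CG$ by biduality.

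As in \cite[\S4]{BH22}, an object $\CF$ of $\Dzc$ lies in $\pD^{\leq0}$ if $\dim\supp\CH^q(\CF)\leq-q$ for all $q$, and in $\pD^{\geq0}$ if $\DD\CF\in\pD^{\leq0}$. For $\Lambda=\ZZ/\ell^r$, it is \underline{tor-finite} if $\CF\otimes^L\FF_\ell$ is locally bounded; over a field this is no condition. Results quoted for $\ZZ/n$-coefficients apply to $\FF_{\ell^r}$ by restriction of scalars to $\FF_\ell$, which commutes with $\DD$ by means of the trace form.

\section{Definitions and basic constructions}\label{sec_def}

This section is formal. We realise the functors of \cite[\S2]{Zho25a} on complexes and construct the diagram of Theorem \ref{thm_main}. We keep the notation of \S\ref{sec_intro}.

Sheaves on the topos $\Xmu$ are sheaves on $X_0$ with a continuous action of $\mu$. Sheaves on $X_0$ are given the trivial action. Fix a topological generator $t$ of $\mu$. The augmentation ideal $J$ of $R=\Lambda[[\mu]]$ is free on $t-1$. The \underline{Iwasawa twists} are $M\piwa=J\otimes_RM$ and $M\miwa=\mathrm{Hom}_R(J,M)$, and the inclusion $J\subset R$ induces $\iota:M\to M\miwa$. If the action is trivial, then $M\piwa=M(1)$. The basis $t-1$ identifies both twists with $M$, and $\iota$ with $t-1$.

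\begin{definition}[nearby and vanishing cycles]
Let $p_n:X_n^\times\to X^\times$ be the $\mu_n$-torsor $z^n=f$, and put $j_n=jp_n$. For a complex $G$ on $X^\times$ and a complex $L$ on $X$, define complexes on $\Xmu$ by
\[\psi G=\varinjlim_n i^*j_{n*}p_n^*G,\qquad \psi L=\psi j^*L,\qquad \phi L=\cone(i^*L\xrightarrow{\spe}\psi L).\]
Here $\spe$ is the pullback of sections. The inclusion $\psi L\to\phi L$ is denoted by $\can$.
\end{definition}

Call a complex \underline{injective} if it is K-injective and has injective terms. Every complex has an injective resolution, and this defines $\psi$ and $\phi$ on derived categories. They may be computed on any $L$ with $\Gamma(V,L)\isoto R\Gamma(V,L)$ for all \'etale $V\to X$, since such an $L$ computes each derived $j_{n*}j_n^*$.

\begin{lemma}\label{lem_exact}
For an injective sheaf $I$ on $X$ and $N\geq1$, the following sequences are exact:
\begin{gather}
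0\to i^*j_{N*}j_N^*I\to\psi I\xrightarrow{t^N-1}\psi I\to0,\label{eq_wang}\\
0\to i^!I\to i^*I\xrightarrow{\spe}\psi I\xrightarrow{\iota}\psi I\miwa\to0.\label{eq_four}
\end{gather}
\end{lemma}

\begin{proof}
Put $I_n=j_{n*}j_n^*I=\iHom(j_{n!}\Lambda,I)$, and let $N\mid n$. By Galois descent, $I_N$ is the kernel of $t^N-1$ on $I_n$. Let $m=\ell^rn$ and $\nu=1+t^N+\dots+t^{m-N}$. The stalks of $j_{m!}\Lambda$ are free over $\Lambda[\mu_m]$, so $\ker(t^N-1)=\im\nu$ on this sheaf. As $\iHom(-,I)$ is exact, $\ker\nu=\im(t^N-1)$ on $I_m$. On the subsheaf $I_n$ we have $\nu=\ell^r(1+t^N+\dots+t^{n-N})=0$. Hence $I_n\subset(t^N-1)I_m$, which proves \eqref{eq_wang}. For \eqref{eq_four}, splice the case $N=1$ with $0\to i^!I\to i^*I\to i^*j_*j^*I\to0$.
\end{proof}

\begin{definition}[variation and cospecialisation]\label{def_var}
Let $\var:\phi L\to\psi L\miwa$ be $\iota$ on $\psi L$ and zero on $i^*L[1]$. Put
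\[v=\var\piwa:\phi L\piwa\to\psi L,\qquad CL=\cone(v),\]
and let $c:\psi L\to CL$ be the inclusion. If $L$ is injective, then the inclusion $i^!L(1)[2]\to CL$ is a quasi-isomorphism by \eqref{eq_four}. Thus $c$ represents a map $\cosp\piwa:\psi\to i^!(1)[2]$ of derived functors. Untwisting gives the $\var$ triangle $\phi\xrightarrow{\var}\psi\miwa\xrightarrow{\cosp}i^![2]\to$ of \cite[Definition 2.8]{Zho25a}.
\end{definition}

For $M\in D(\Xmu)$, let $\DD M$ be the internal $R\iHom(M,\omega_{X_0})$ of this topos.\footnote{Trivialising $J$ gives a natural isomorphism $\DD(M\piwa)\cong(\DD M)\miwa$. The lower right arrow in Theorem \ref{thm_main} presupposes such an identification. We construct $h$ with values in $\DD(\Phi\CF\piwa)(1)$, so its normalisation plays no role.} The next lemma says that, in the cases we need, this is the ordinary Verdier dual equipped with an action.

\begin{lemma}\label{lem_forget}
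Suppose that, locally on $X_0$, the complex $M$ is bounded and $t$ has finite order on its cohomology sheaves. Then the natural map from the complex underlying $\DD M$ to the Verdier dual of the complex underlying $M$ is an isomorphism.
\end{lemma}

\begin{proof}
We may shrink $X_0$ and replace $\mu$ by an open subgroup, as both operations localise the topos. By truncation, we may then assume that $M$ is a sheaf with trivial action. For $V$ \'etale over $X_0$ and $H\subset\mu$ open, the derived $H$-invariant sections of $\DD M$ over $V$ are $R\mathrm{Hom}_V(M,R\Gamma(H,\omega_{X_0}))$. The cone of $\omega_{X_0}\to R\Gamma(H,\omega_{X_0})$ is $\omega_{X_0}\otimes H^1(H,\Lambda)[-1]$, and restriction to the subgroup of index $\ell^r$ kills $H^1(H,\Lambda)$. So the colimit over $H$ is $R\mathrm{Hom}_V(M,\omega_{X_0})$.
\end{proof}

We now construct the duality maps. Represent $\omega_X$ by an injective complex $\omega$, and put $\DD L=\iHom^\bullet(L,\omega)$. Its sections over an \'etale $V$ compute $R\mathrm{Hom}_V(L,\omega)=R\Gamma(V,\DD L)$, so $\psi\DD L$ and $\phi\DD L$ compute the derived functors. Choose an injective resolution $w:C\omega\to W$ on $\Xmu$. By Definition \ref{def_var}, $W$ represents $\omega_{X_0}(1)[2]$. Hence
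\[M^\vee:=\iHom^\bullet(M,W)\quad\text{represents}\quad(\DD M)(1)[2].\]

Evaluating sections over the covers $X_n^\times$ gives an equivariant pairing $\psi\DD L\otimes\psi L\to\psi\omega$. Define
\[g:\psi\DD L\to(\psi L)^\vee,\qquad g(a)(x)=wc(a(x)).\]
This involves only $j^*L$, so $g$ is defined for complexes on $X^\times$. In the derived category, it is adjoint to the cup product followed by $\cosp\piwa:\psi\omega_X\to\omega_{X_0}(1)[2]$.

A section $a$ of $\DD L$ over $V$ is a graded map $L|_V\to\omega|_V$. The functor $C$ is a dg functor, being an iterated cone of additive functors, and it commutes with \'etale localisation. So we also have a map of complexes
\[\alpha:i^*\DD L\to(CL)^\vee,\qquad\alpha(a)=w\circ C(a).\]

\begin{proposition}\label{prop_square}
There is a commutative diagram of complexes on $\Xmu$, natural in $L$,
\begin{equation}\label{eq_diagram}
\begin{tikzcd}[column sep=large]
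i^*\DD L \arrow[r,"\spe"] \arrow[d,"\alpha"] & \psi\DD L \arrow[r,"\can"] \arrow[d,"g"] & \phi\DD L \arrow[d,"h"]\\
(CL)^\vee \arrow[r,"c^\vee"] & (\psi L)^\vee \arrow[r,"v^\vee"] & (\phi L\piwa)^\vee,
\end{tikzcd}
\end{equation}
which defines a morphism of distinguished triangles. If $L$ is injective and represents $\CF\in\Dzc(X)$, then $\alpha$ is the usual map $i^*\DD\CF\to\DD i^!\CF$, and it is an isomorphism.
\end{proposition}

\begin{proof}
The left square commutes because $c$ is natural:
\[g(\spe(a))=w\circ c\circ\psi(a)=w\circ C(a)\circ c=c^\vee(\alpha(a)).\]
Since $CL=\cone(v)$, the tautological null-homotopy of $cv$ extends $v^\vee$ to a natural homotopy equivalence $\cone(c^\vee)\to(\phi L\piwa)^\vee$. Let $h$ be its composite with the map $\cone(\spe)\to\cone(c^\vee)$ given by $(\alpha,g)$. This proves the first assertion.

On the subcomplex $i^!L(1)[2]$ of $CL$, the map $C(a)$ is $i^!(a)(1)[2]$. So $\alpha$ is the usual map
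\[i^*R\iHom(\CF,\omega_X)\to R\iHom(i^!\CF,i^!\omega_X),\qquad a\mapsto i^!(a),\]
where Lemma \ref{lem_forget} lets us compute the target on $X_0$. By the triangle $i_*i^!\CF\to\CF\to j_*j^*\CF\to$, it suffices to prove invertibility for the outer terms. For $i_*i^!\CF$, the map is the adjunction isomorphism. For $j_*j^*\CF$ both sides vanish, since $\DD j_*j^*\CF\simeq j_!\DD j^*\CF$ and $i^!j_*=0$.
\end{proof}

Restricted to injective complexes, \eqref{eq_diagram} is a diagram of functors $D(X)\to D(\Xmu)$, and it does not depend on $t$. Its shift by $[-1]$ is the diagram of Theorem \ref{thm_main}.

\section{Finiteness of the monodromy}\label{sec_fin}

In this section we show that the monodromy triangle splits on a Kummer cover. Throughout, $X=\Spa(A)$ is affinoid and $\CX=\Spec(A)$. The scheme $\CX$ is excellent of characteristic $0$, with dimension function $x\mapsto\dim\overline{\{x\}}$. We first state the results that we quote. None of them concerns nearby cycles.

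\begin{theorem}[algebraisation; {\cite{Han20}, \cite[Proposition 3.7]{BH22}}]\label{thm_alg}
Analytification is an equivalence from constructible sheaves on $\CX$ to Zariski-constructible sheaves on $X$. If $u:\CY\to\CX$ is of finite type and $\CE$ is constructible on $\CY$, then $(R^qu_*\CE)^{an}\isoto R^qu^{an}_*\CE^{an}$ for all $q$.
\end{theorem}

\begin{theorem}\label{thm_schemes}\leavevmode
\begin{enumerate}
\item[(1)] \emph{(Finiteness and affine Lefschetz; \cite[XIX]{SGA4}, \cite[XIII, XV]{ILO14}.)} For $u$ and $\CE$ as above, $R^qu_*\CE$ is constructible. If $u$ is an affine open immersion, then $\dim\supp R^qu_*\CE\leq\dim\supp\CE-q$, where the dimensions are those of the closures in $\CX$.
\item[(2)] \emph{(Purity; \cite[XVI, \S3]{ILO14}.)} Let $T_1,\dots,T_s$ be part of a regular system of parameters of a strictly henselian regular local $\QQ$-algebra $O$. Then $H^*(\Spec O[1/T_1\cdots T_s],\FF_\ell)$ is, up to Tate twists, the exterior algebra on the Kummer classes of the $T_k$.
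\item[(3)] \emph{(\cite[IX, 2.14]{SGA4}.)} A constructible sheaf on $\CX$ embeds in a finite sum of sheaves $\pi_*M$, where $\pi:\CY\to\CX$ is finite, $\CY$ is integral, and $M$ is finite and constant.
\item[(4)] \emph{(Resolution; \cite[Theorem 1.1]{Tem08}.)} Let $\CY$ be integral and of finite type over $\CX$, and let $Z\subsetneq\CY$ be closed. There is a proper birational map $\CY'\to\CY$, with $\CY'$ regular, under which the preimage of $Z$ is the support of a normal crossings divisor.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem_artin}
Let $\CG$ be the restriction to $X^\times$ of a Zariski-constructible sheaf on $X$. Then $R^qj_{n*}p_n^*\CG$ is Zariski-constructible, with support of dimension at most $\dim\supp\CG-q$. In particular, $\psi\CG$ lies in degrees $[0,\dim X]$.
\end{lemma}

\begin{proof}
Analytification preserves dimensions of supports, so by Theorem \ref{thm_alg} we may work on $\CX$. There $j$ is an affine open immersion, and $p_{n*}p_n^*\CG$ has the same support as $\CG$. Apply Theorem \ref{thm_schemes}(1).
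\end{proof}

\begin{proposition}\label{prop_finite}
If $\CG\in\Dzc(X^\times)$ is extendable, then $\psi\CG$ is bounded, and $t^N=1$ in $\mathrm{End}_{D(X_0)}(\psi\CG)$ for some $N\geq1$.
\end{proposition}

\begin{proof}
Boundedness follows from Lemma \ref{lem_artin}. Say that $t$ is \emph{integral} on a sheaf, or on an object of a derived category, if a monic polynomial in $\ZZ[t]$ acts on it by zero. For sheaves, this property passes to subquotients and extensions. It passes from the cohomology sheaves of a bounded complex to the complex, because an endomorphism which vanishes on them is nilpotent. It also implies that $t$ has finite order: $\ell^r$ acts by zero, so the automorphism $t$ generates a finite ring.

Define $\psi$ for schemes over $\CX$ by the same formula as before. By truncation and Theorem \ref{thm_alg}, it suffices to show that $t$ is integral on $\CH^q(\psi\CE)$ for every $q$ and every constructible sheaf $\CE$ on $\CX$.

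\medskip\noindent\underline{Step 1}. Let $\CY$ be regular, connected and of finite type over $\CX$. Assume that $f$ vanishes either identically on $\CY$ or exactly along a normal crossings divisor. We claim that $t$ is integral on $\CH^q(\psi M)$ for every finite constant sheaf $M$ on $\CY$.

In the first case $\psi M=0$. In the second, let $O$ be the strict henselisation at a point of the divisor. Units of $O$ have roots of all orders, so we may write $f=T_1^{a_1}\cdots T_s^{a_s}$ with $a_k\geq1$ and the $T_k$ as in Theorem \ref{thm_schemes}(2). Let $U_n=\Spec O[T_1^{1/n},\dots,T_s^{1/n}][1/f]$. Purity applies to each $U_n$, and shows that $H^{>0}(U_n,\FF_\ell)$ dies on $U_{\ell n}$. So $\varprojlim U_n$ is a connected Galois cover of $U_1$, with group $\mu^s$, on which $M$ has no higher cohomology. By Hochschild--Serre, the stalk of $\CH^q(\psi M)$ is
\[H^q\bigl(U_1,\varinjlim p_{n*}M\bigr)=H^q\bigl(\mu^s,\mathrm{Cont}(\mu,M)\bigr).\]
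Here the monodromy acts on continuous functions by translation, and $(\zeta_k)\in\mu^s$ acts by translation by $\prod\zeta_k^{a_k}$. Thus $t^{a_1}$ acts on the coefficients as an element of $\mu^s$. An abelian group acts trivially on its own cohomology, so $t^{a_1}=1$ on the stalk. Hence $t^a=1$ on $\CH^q(\psi M)$, where $a$ is a common multiple of the finitely many multiplicities of $f$ on $\CY$.

\medskip\noindent\underline{Step 2}. We treat all $\CE$ by induction on $q$, the case $q<0$ being trivial. By Theorem \ref{thm_schemes}(3) and (4), $\CE$ embeds in a finite sum $\bigoplus R^0\rho_{k*}M_k$, where $\rho_k:\CY_k\to\CX$ is proper and $(\CY_k,M_k)$ is as in Step 1. The cone $Q$ of $\CE\to\bigoplus R\rho_{k*}M_k$ therefore has constructible cohomology in degrees $\geq0$. By proper base change, $\psi$ commutes with $R\rho_{k*}$. So there is an exact sequence
\[\CH^{q-1}(\psi Q)\to\CH^q(\psi\CE)\to\bigoplus\CH^q(R\rho_{k*}\psi M_k).\]
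The left term has a finite filtration by subquotients of sheaves $\CH^a(\psi\CH^bQ)$ with $a<q$, so $t$ is integral on it by induction. The right term has one by subquotients of sheaves $R^a\rho_{k*}\CH^b(\psi M_k)$, so $t$ is integral on it by Step 1. Hence $t$ is integral on the middle term.
\end{proof}

\begin{corollary}\label{cor_split}
For $\CG$ and $N$ as in Proposition \ref{prop_finite}, there is an isomorphism in $D(X_0)$
\begin{equation}\label{eq_split}
i^*j_{N*}p_N^*\CG\cong\psi\CG\oplus\Psi\CG.
\end{equation}
The complex $\psi\CG$ lies in $\Dzc(X_0)$, and it is tor-finite if $\CG$ is. Likewise, for $\CF\in\Dzc(X)$, the complex $\phi\CF$ lies in $\Dzc(X_0)$, and it is tor-finite if $\CF$ is.
\end{corollary}

\begin{proof}
By \eqref{eq_wang}, the left side of \eqref{eq_split} is the fibre of the zero map $t^N-1$. It lies in $\Dzc(X_0)$ by Lemma \ref{lem_artin}, hence so do its summands.

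Let $\Lambda=\ZZ/\ell^r$, and let $\CG$ be tor-finite with cohomology in degrees $[a,b]$. Its stalks have tor-amplitude in $[a,b]$, because a minimal bounded complex of finite free $\Lambda$-modules has non-zero cohomology in its extreme degrees. Let $P_k$ be the part in degrees $[-k,0]$ of a resolution of $\FF_\ell$ by finite free $\Lambda$-modules. It has cohomology only in degrees $-k$ and $0$, so $\CG\otimes P_k$ has cohomology only in $[a-k,b-k]\cup[a,b]$. Fix $q<a$. For large $k$, Lemma \ref{lem_artin} gives
\[\CH^q(\psi\CG\otimes^L\FF_\ell)=\CH^q(\psi\CG\otimes P_k)=\CH^q(\psi(\CG\otimes P_k))=0.\]
So $\psi\CG$ is tor-finite. The assertions on $\phi$ follow from the triangle $i^*\CF\to\psi\CF\to\phi\CF\to$.
\end{proof}

\section{Duality and perversity}\label{sec_dual}

In this section $X$ is again arbitrary, and we finish the proof of Theorem \ref{thm_main}. Constructibility and tor-finiteness are local, so they are settled by Corollary \ref{cor_split}. The commutative diagram is Proposition \ref{prop_square}.

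\begin{theorem}\label{thm_dual}
The map $g=g_\CG:\psi\DD\CG\to(\psi\CG)^\vee$ is an isomorphism for every extendable $\CG\in\Dzc(X^\times)$. The map $h$ is an isomorphism for every $\CF\in\Dzc(X)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_square}, it suffices to treat $g$. We may assume that $X$ is affinoid. Put $M=\psi\CG$, and choose $N$ with $t^N=1$ on $M$. By Proposition \ref{prop_finite} and Lemma \ref{lem_forget}, we may forget the actions and compute all duals in $D(X_0)$.

\medskip\noindent\underline{Step 1}. We show that $g_\CG$ has a right inverse. Let $\CL$ be the local system on $X^\times$ attached to the torsor $p_N$ and the regular representation of $\mu_N$. Then $\CG'=\CG\otimes\CL\cong p_{N*}p_N^*\CG$ is extendable, since $p_N$ extends to the finite cover $z^N=f$ of $X$. The basis $1,t,\dots,t^{N-1}$ trivialises $\CL$ on $X_n^\times$ whenever $N\mid n$. It identifies $g_{\CG'}$ with $g_\CG^{\oplus N}$, and $\psi\CG'$ with $M^{\oplus N}$, on which the monodromy is
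\[t'(x_0,\dots,x_{N-1})=(tx_{N-1},tx_0,\dots,tx_{N-2}).\]
Let $\epsilon:M\to M^{\oplus N}$ be the inclusion of the first summand, and let $\sigma=(1,t^{-1},\dots,t^{1-N}):M^{\oplus N}\to M$. Then $\sigma\epsilon=1$, and $\sigma t'=\sigma$ because $t^N=1$.

Take $\CF=j_!\CG'$. As $i^*\CF=0$, the map $\can$ is an isomorphism, and the $\var$ triangle becomes
\[M^{\oplus N}\xrightarrow{t'-1}M^{\oplus N}\xrightarrow{c}i^!\CF(1)[2]\to.\]
Hence $\sigma=sc$ for some $s:i^!\CF(1)[2]\to M$, and so $sc\epsilon=1$. Dualise this, and use the left square of \eqref{eq_diagram}:
\[1=\epsilon^\vee\circ c^\vee\circ s^\vee
=\epsilon^\vee\circ g_{\CG'}\circ\spe\circ\alpha^{-1}\circ s^\vee
=g_\CG\circ(\mathrm{pr}\circ\spe\circ\alpha^{-1}\circ s^\vee).\]
Here $\mathrm{pr}:(\psi\DD\CG)^{\oplus N}\to\psi\DD\CG$ is the first projection.

\medskip\noindent\underline{Step 2}. We show that $g_\CG$ has a left inverse. The two composites
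\[\psi\CG\to(\psi\CG)^{\vee\vee}\xrightarrow{g_\CG^\vee}(\psi\DD\CG)^\vee
\qquad\text{and}\qquad
\psi\CG\to\psi\DD\DD\CG\xrightarrow{g_{\DD\CG}}(\psi\DD\CG)^\vee\]
agree, as both are adjoint to the pairing that defines $g_\CG$. By Corollary \ref{cor_split}, biduality holds for $\psi\CG$ and $\psi\DD\CG$, as it does for $\CG$. So the first arrow in each composite is invertible. By Step 1 for $\DD\CG$, the map $g_\CG^\vee$ has a right inverse. Hence $g_\CG\cong g_\CG^{\vee\vee}$ has a left inverse.
\end{proof}

\begin{theorem}\label{thm_perv}
The functor $\Psi$ on extendable objects of $\Dzc(X^\times)$ and the functor $\Phi$ on $\Dzc(X)$ preserve both $\pD^{\leq0}$ and $\pD^{\geq0}$.
\end{theorem}

\begin{proof}
We may assume that $X$ is affinoid. By its definition, $\pD^{\leq0}$ is stable under $i^*$, extensions and summands. Let $\CG\in\pD^{\leq0}$ be extendable. By Lemma \ref{lem_artin}, the support of $R^qj_{N*}p_N^*\CH^a(\CG)$ has dimension at most $-a-q$. So $j_{N*}p_N^*\CG\in\pD^{\leq0}$, and $\Psi\CG\in\pD^{\leq0}$ by \eqref{eq_split}. For $\CF\in\pD^{\leq0}$, the triangle $\Psi\CF\to\Phi\CF\to i^*\CF\to$ then gives $\Phi\CF\in\pD^{\leq0}$. The assertions for $\pD^{\geq0}$ follow by Theorem \ref{thm_dual}.
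\end{proof}

This completes the proof of Theorem \ref{thm_main}. We end by checking that $g$ is the familiar map.

\begin{remark}\label{rmk_compare}
Let $\ell\neq p$. Write $f_0:X_0\to\{0\}$ and $i_0:\{0\}\to\AAA^1$, and let $e_n:\Gm\to\AAA^1$ be $z\mapsto z^n$. The duality map of \cite[4.3]{Ill94} and \cite[Theorem 5.1]{Zho25a} uses the same cup product as ours. In place of $c_X:\psi\omega_X\to\omega_{X_0}(1)[2]$, it uses the exchange map $m:\psi\omega_X\to f_0^!\psi_{\mathrm{id}}\omega_{\AAA^1}$ followed by $f_0^!(\spe^{-1})$. These agree, for the following reason.

For a complex $P$ on $\AAA^1$, there is an exchange map $i^*\DD f^*P\simeq i^*f^!\DD P\to f_0^!i_0^*\DD P$, functorial in $P$. For $P=e_{n!}\Lambda$, its colimit over $n$ is $m$. For $P=i_{0*}\Lambda$, it is the isomorphism $i^!\omega_X\simeq f_0^!i_0^!\omega_{\AAA^1}$. Up to shift and twist, the diagram $\psi\omega\to C\omega\leftarrow i^!\omega(1)[2]$ which defines $c_X$ is obtained by applying $\varinjlim_ni^*\DD f^*$ to
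\[e_{n!}\Lambda[2]\leftarrow\bigl[e_{n!}\Lambda\xrightarrow{t-1}e_{n!}\Lambda\to\Lambda\bigr]\to i_{0*}\Lambda.\]
So functoriality gives $c_X=f_0^!(c_{\AAA^1})\circ m$. On $\AAA^1$, the map $c\circ\spe:\Lambda\to i_0^!\Lambda(1)[2]$ sends $1$ to the boundary of the class of the torsor $\{u\in\varinjlim p_{n*}\Lambda:(t-1)u=1\}$ on $\Gm$. Up to sign, this is the Kummer class of the coordinate, whose boundary is the cycle class of the origin. Therefore $c_X=\pm f_0^!(\spe^{-1})\circ m$, with a sign that depends only on conventions.
\end{remark}

\end{document}
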